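\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Lk}{{\mathbb L}_{\infty,\mathbf k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the failure of the 0-1 law]
{A short proof that sparse random graphs\\ fail the 0-1 law in strong logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be the random graph with $n$ nodes and edge probability $n^{-\alpha}$, where $\alpha\in(0,1)$ is irrational. Shelah proved that $G_n$ fails the 0-1 law for least fixed point logic, and for $\Lk$ when $\mathbf k$ is large. We give a short proof whose only probabilistic tools are the Chernoff bound and the union bound. It yields a sentence which, with probability tending to $1$, holds exactly when $n$ is even.
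\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Question}\

Fix an irrational $\alpha\in(0,1)$, and let $G_n$ be the graph on $[n]=\{1,\dots,n\}$ whose edges appear independently with probability $p=n^{-\alpha}$. The probability that $G_n$ satisfies a given first order sentence tends to $0$ or to $1$ \cite{SS88}. Shelah \cite{Sh17} showed that this is false for least fixed point logic (LFP) and for the infinitary logic $\Lk$ with $\mathbf k$ large: there is a sentence whose probability has upper limit $1$ and lower limit $0$. We look for a simple reason, and prove the following stronger statement (Conclusion \ref{main}).
\begin{enumerate}
\item[$\boxplus$] Some sentence of LFP, which is also expressible in $\Lk$ for all large $\mathbf k$, is false in $G_n$ for every odd $n$, and is true with probability tending to $1$ along the even $n$.
\end{enumerate}

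Here is the idea. Mark a fixed number of nodes. Consider the sets obtained from their singletons by Boolean operations and by taking neighbourhoods. We show that every singleton is among these sets. A standard induction then orders the nodes linearly, and $\boxplus$ follows.

To reach the singletons, suppose we have $m$ disjoint sets of size about $s$, where $msp$ is small, and that the edges from them to the unused nodes have not yet been drawn. Given $\ell$ of the sets, about $n(sp)^\ell$ unused nodes have a neighbour in each of these and in none of the others. So
\[
m\text{ sets of size }s\qquad\text{give}\qquad \binom m\ell\text{ sets of size }n(sp)^\ell .
\]
A suitable bounded $\ell$ keeps the size well inside the range from $1$ to $1/p$, so the step can be repeated. After $O(\log\log n)$ steps there are so many sets that their neighbourhoods separate all the unused nodes. A union bound takes care of the few used ones.

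\subsection{History}\

For constant $p$ the 0-1 law holds in both logics, see Kolaitis and Vardi \cite{KV92}. For rational $\alpha\in(0,1)$ convergence fails already in first order logic, by Shelah and Spencer \cite{SS88}. For irrational $\alpha$, an infinitary 0-1 law was asserted in \cite{LT95}. McArthur \cite{McA97} asserted its failure, referring to joint work with Spencer which was not published. The question was settled in \cite[Conclusions 1.8 and 2.5]{Sh17}, and we know of no other proof. See \cite{RZ18} for the later work on the number of variables needed.

The proof in \cite{Sh17} uses rational approximations to $\alpha$ to build auxiliary graphs. Their extension formulas slightly enlarge or slightly shrink a set of nodes. A definable rule for alternating these formulas gives a long sequence of levels, on which an initial segment of arithmetic is interpreted. Different instances of the formulas are dependent, so that paper also treats an easier model with two random directed relations. For the easier model it obtains a sentence expressing parity \cite[Conclusion 3.6]{Sh17}. For graphs, parity is deferred to a sequel (no.~1096 in Shelah's list). We have not seen the sequel, and claim no priority for the statement $\boxplus$.

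We keep two ideas from \cite{Sh17}: drawing the edges level by level, and holding the exponents of the sizes in a fixed interval. The difference is that we follow many sets at once and intersect their neighbourhoods. Every count is then exactly binomial, so we need no auxiliary graphs, no rational approximations and no estimates for dependent events. Also, the logic never has to define our construction, and no arithmetic has to be interpreted. One argument covers both logics and both models.

Some other ingredients are well known. Common neighbourhoods of a few nodes serve as small definable sets in \cite{SS88}. Telling nodes apart by their adjacencies to a short list goes back at least to Babai, Erd\H os and Selkow \cite{BES80}, and is used in \cite[Claim 3.5]{Sh17}. The lexicographic refinement in Claim \ref{order} is the method of Abiteboul and Vianu \cite{AV95} and of Dawar, Lindell and Weinstein \cite{DLW95}.

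\subsection{Preliminaries}\

\begin{context}\label{ctx}
Fix $\alpha\in(0,1)$ such that $1/\alpha$ is not an integer; every irrational $\alpha\in(0,1)$ qualifies. Let $p=n^{-\alpha}$. The random structure $G_n=([n],R)$, with $R$ irreflexive, is one of the following.
\begin{enumerate}
\item[(A)] The random graph: $R$ is symmetric, and the unordered pairs are edges independently with probability $p$.
\item[(B)] The random digraph: the ordered pairs of distinct nodes belong to $R$ independently with probability $p$.
\end{enumerate}
\end{context}

The two-relation model of \cite{Sh17} is covered by (B). Its relation $R_2$ is such a digraph, with $\alpha=1-\alpha_2\in(3/4,1)$, and we can ignore $R_1$.

\begin{notation}
1) For $S\subseteq[n]$ let $N(S)=\{v: R(u,v)\text{ for some }u\in S\}$.

\noindent
2) ``Almost surely'' means with probability tending to $1$. In estimates $n$ is large, implied constants depend only on $\alpha$, and logarithms are natural.

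\noindent
3) LFP is first order logic closed under least fixed points of positive formulas. The logic $\Lk$ allows infinite conjunctions and disjunctions, but each subformula must have fewer than $\mathbf k$ free variables.
\end{notation}

We quote three standard results.

\begin{fact}\label{std}
1) (Chernoff bound, \cite[Corollary 2.3]{JLR00}.) If $Z$ is binomial with mean $\mu$ and $0<\eta\le1$, then $\Prob(|Z-\mu|\ge\eta\mu)\le2\exp(-\eta^2\mu/3)$.

\noindent
2) (Gurevich and Shelah \cite{GS86}.) Let $\chi(X,\bar x,\bar z)$ be first order, not necessarily positive in the relation variable $X$. In a finite structure with parameters $\bar a$, put $X_0=\emptyset$ and $X_{j+1}=X_j\cup\{\bar b:\chi(X_j,\bar b,\bar a)\}$. Then one LFP formula $\varphi(\bar x,\bar z)$ defines $\bigcup_jX_j$ for all finite structures and all $\bar a$.

\noindent
3) (See \cite{KV92}.) On finite structures, each LFP sentence is equivalent to a sentence of $\Lk$ for all large enough $\mathbf k$.
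\end{fact}

\section{On the logics LFP and $\Lk$}

We first reduce $\boxplus$ to a statement with no logic in it.

\begin{definition}
A partition of the nodes is \emph{stable} when $N(B)$ is a union of blocks for every block $B$. It is \emph{discrete} when all its blocks are singletons.
\end{definition}

\begin{claim}\label{discrete}
There is $d=d(\alpha)$ such that, almost surely, every stable partition of $G_n$ having $\{1\},\dots,\{d\}$ among its blocks is discrete.
\end{claim}

The proof occupies \S2 and \S3. Below, an \emph{ordered partition} is a partition with a linear order on its blocks. We identify it with the relation ``the block of $x$ strictly precedes the block of $y$''.

\begin{claim}\label{order}
For each $d$ there is an LFP formula $\varphi(x,y,z_1,\dots,z_d)$ with the following property. In any finite graph or digraph with distinct nodes $a_1,\dots,a_d$, the formula $\varphi(x,y,\bar a)$ defines an ordered stable partition having $\{a_1\},\dots,\{a_d\}$ among its blocks.
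\end{claim}

\begin{proof}
Start from the ordered partition $\prec_0$ consisting of $\{a_1\},\dots,\{a_d\}$, followed by the set of remaining nodes, if any. It is quantifier free definable from $\bar a$.

Given an ordered partition $\prec$, write $x\approx y$ for $\neg(x\prec y)\wedge\neg(y\prec x)$. Write $D(u,x)$ for $\exists w\,(w\approx u\wedge R(w,x))$, which says that $x\in N(B)$ for the block $B$ of $u$. Let $x\prec'y$ mean that either $x\prec y$, or
\[
x\approx y\ \wedge\ \exists u\,\bigl[D(u,x)\wedge\neg D(u,y)\wedge(\forall v\prec u)\,\bigl(D(v,x)\leftrightarrow D(v,y)\bigr)\bigr].
\]
This splits each block according to membership in the sets $N(B)$, and orders the pieces lexicographically. So $\prec'$ is an ordered partition containing $\prec$. Iterating from $\prec_0$, we reach a partition in which no block splits, that is, a stable one. It is LFP definable by \ref{std}(2): take for $\chi$ the definition of $\prec'$, with $\prec$ read as $X\cup{\prec_0}$.
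\end{proof}

\begin{conclusion}\label{main}
In both cases of Context \ref{ctx}:

\noindent
1) There is an LFP sentence $\psi$ such that $\Prob(G_n\models\psi)$ is $0$ for odd $n$ and tends to $1$ along the even $n$.

\noindent
2) In LFP, and in $\Lk$ for all large enough $\mathbf k$, there is a sentence whose probability has upper limit $1$ and lower limit $0$. In particular, $G_n$ fails the 0-1 law for these logics.
\end{conclusion}

\begin{proof}
1) Take $d$ from \ref{discrete} and $\varphi$ from \ref{order}. Let $\psi$ say that, for some $\bar z$, the formula $\varphi(x,y,\bar z)$ defines a linear order of all the nodes whose last element is in an even position. This is an LFP sentence, because the even positions form the least set which contains the second element and is closed under moving up two places. If $n$ is odd, $\psi$ is false. If $n$ is even, then by \ref{discrete} and \ref{order} the tuple $\bar z=(1,\dots,d)$ is almost surely a witness.

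2) This follows from part 1) and \ref{std}(3).
\end{proof}

\section{Choosing the sizes}

Level $t$ of the construction will consist of $m_t$ sets of size about $n^{\theta_t}$, whose neighbourhoods are intersected $\ell_t$ at a time. In this section we choose these numbers; nothing here is random.

\begin{fact}\label{exp}
There are an integer $d\ge6$, with $\eps:=1/d<1-\alpha$, and integers $\ell_0,\ell_1,\ldots\in[1,d-2]$, such that the sequence
\[
\theta_0=0,\qquad\theta_{t+1}=1-\ell_t(\alpha-\theta_t)
\]
satisfies $\theta_t\in(\eps,\alpha-\eps]$ for all $t\ge1$.
\end{fact}

\begin{proof}
Let $r=\lfloor1/\alpha\rfloor$ and $\beta=1-r\alpha\le 1-\alpha$. As $1/\alpha$ is not an integer, $0<\beta<\alpha$. Take $d\ge6$ so large that $\eps<\beta$ and $\beta+2r\eps\le\alpha-\eps$.

Suppose $\theta_t\in[0,\alpha-\eps]$ is given. If $\theta_t<2\eps$, take $\ell_t=r$; then $\theta_{t+1}=\beta+r\theta_t$ is as required. Otherwise $0<\alpha-\theta_t\le\alpha-2\eps$. Descending from $1$ in steps of length $\alpha-\theta_t$, we cannot jump over $(\eps,\alpha-\eps]$, so a suitable $\ell_t\ge1$ exists. In both cases $\ell_t\eps\le\ell_t(\alpha-\theta_t)=1-\theta_{t+1}<1-\eps$, so $\ell_t\le d-2$.
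\end{proof}

\begin{notation}
Fix these numbers, which do not depend on $n$. Put $s_t=n^{\theta_t}$ and $\eta=n^{-\eps^2}$. Thus $s_0=1$, and for all $t\ge0$,
\[
s_{t+1}=n(s_tp)^{\ell_t}\ge n^\eps,\qquad s_tp\le n^{-\eps}=o(\eta).
\]
\end{notation}

\begin{claim}\label{num}
There are $T=O(\log\log n)$ and positive integers $m_0=d,m_1,\dots,m_T$ such that:
\begin{enumerate}
\item[(a)] $m_{t+1}\le\binom{m_t}{\ell_t}$ and $m_ts_tp\le2\eta$ for all $t<T$;
\item[(b)] $m_Ts_Tp\sim\log^2n$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $b_0=d$ and $b_{t+1}=\binom{b_t}{\ell_t}$. Since $1\le\ell_t\le d-2$, this sequence is non-decreasing. Since $d\ge6$, we have $b_{t+1}\ge\binom{b_t}2\ge b_t^{3/2}$ whenever $\ell_t\ge2$. A step with $\ell_t=1$ raises $\theta_t$ by $1-\alpha>1/d$, so there are never $d$ such steps in a row. Hence $b_t$ exceeds $n$ within $O(\log\log n)$ steps, and the first $\tau$ with $b_\tau s_\tau p\ge\eta$ is $O(\log\log n)$. Also $\tau\ge1$, as $dp=o(\eta)$.

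Put $T=\tau+1$ and
\[
m_t=b_t\quad(t<\tau),\qquad m_\tau=\Bigl\lceil\frac{\eta}{s_\tau p}\Bigr\rceil\le b_\tau,\qquad m_T=\Bigl\lceil\frac{\log^2n}{s_Tp}\Bigr\rceil .
\]
Both fractions tend to infinity, so $m_\tau s_\tau p\sim\eta$ and (b) holds. It remains to check that $m_T\le\binom{m_\tau}{\ell}$ for $\ell=\ell_\tau$. Indeed,
\[
\binom{m_\tau}{\ell}s_Tp\ \ge\ np\Bigl(\frac{m_\tau s_\tau p}{\ell}\Bigr)^{\ell}\ \ge\ np\,(\eta/d)^d\ =\ d^{-d}n^{1-\alpha-\eps}\ \ge\ \log^2n.\qedhere
\]
\end{proof}

\section{Drawing the edges}

We now build the sets and prove Claim \ref{discrete}, with $d$ as in \ref{exp}.

\begin{definition}\label{sets}
By induction on $t\le T$ we define sets $S_{t,i}$ for $i\in[m_t]$.
\begin{enumerate}
\item[(a)] $S_{0,i}=\{i\}$ for $i\in[d]$.
\item[(b)] $V_t$ is the set of nodes lying in no $S_{t',i}$ with $t'\le t$. It is divided into the possibly empty \emph{cells}
\[
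C_{t,I}=\bigl\{v\in V_t:\ \{i\in[m_t]:v\in N(S_{t,i})\}=I\bigr\},\qquad I\subseteq[m_t].
\]
\item[(c)] For $t<T$ and $j\in[m_{t+1}]$, let $S_{t+1,j}=C_{t,I}$, where $I$ is the $j$-th subset of $[m_t]$ of size $\ell_t$ in lexicographic order. There are enough such subsets by \ref{num}(a).
\end{enumerate}
Note that all the sets $S_{t,i}$ are pairwise disjoint.
\end{definition}

\begin{claim}\label{cells}
Almost surely $|V_T|\ge n/2$ and every cell $C_{T,I}$ has at most one element.
\end{claim}

\begin{proof}
In stage $t=0,\dots,T$ we draw $R(u,v)$ for all $u\in\bigcup_iS_{t,i}$ and $v\in V_t$. These sets are determined by the earlier stages. Every pair drawn earlier has an end in some $S_{t',i}$ with $t'<t$, so the pairs of stage $t$ are new, even as unordered pairs. Hence in both cases of \ref{ctx}:
\begin{enumerate}
\item[$(*)_1$] given the earlier stages, the events $v\in N(S_{t,i})$, for $v\in V_t$ and $i\in[m_t]$, are independent, with probabilities $q_i=1-(1-p)^{|S_{t,i}|}$.
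\end{enumerate}

Put $\delta_t=d^t\sqrt\eta$. As $T=O(\log\log n)$, we have $\delta_t\le\delta_T=o(1)$. Let $E_t$ be the event
\[
e^{-\delta_t}\le|S_{t,i}|/s_t\le e^{\delta_t}\quad\text{for all }i\in[m_t].
\]
The event $E_0$ always holds. Fix $t\le T$, and condition on an outcome of the stages before $t$ in which $E_0,\dots,E_t$ hold. Then $p|S_{t,i}|=O(\eta)$. By \ref{num}, the number of nodes outside $V_t$ is $O\bigl((T\eta+\log^2n)/p\bigr)=O(n^\alpha\log^2n)$. As $\eps^2<1-\alpha$, we get
\begin{enumerate}
\item[$(*)_2$] $q_i=(1+O(\eta))\,p|S_{t,i}|$ and $|V_t|=(1+O(\eta))\,n$.
\end{enumerate}

Suppose first that $t<T$. Then $\sum_iq_i=O(\eta)$ by \ref{num}(a). So by $(*)_1$ and $(*)_2$, for $|I|=\ell_t$ the size of $C_{t,I}$ is binomial with mean
\[
\mu=|V_t|\prod_{i\in I}q_i\prod_{i\notin I}(1-q_i)=(1+O(\eta))\,s_{t+1}\prod_{i\in I}\frac{|S_{t,i}|}{s_t}\ \ge\ \frac{n^\eps}2 .
\]
By the Chernoff bound, $|C_{t,I}|$ is within $\eta\mu$ of $\mu$, except with probability at most $2\exp(-n^{\eps-2\eps^2}/6)\le n^{-2}$. When it is,
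\[
\bigl|\log(|C_{t,I}|/s_{t+1})\bigr|\le(d-2)\delta_t+O(\eta)\le\delta_{t+1}.
\]
Since $m_{t+1}\le n$ by \ref{num}, the event $E_{t+1}$ fails with conditional probability at most $1/n$. Therefore $E_0,\dots,E_T$ all hold with probability at least $1-T/n$.

Now suppose that $t=T$. By $(*)_2$ and \ref{num}(b) we have $|V_T|\ge n/2$, each $q_i\le1/2$, and $\sum_iq_i\sim\log^2n$. By $(*)_1$, two given nodes of $V_T$ fall in the same cell with probability
\[
\prod_i\bigl(1-2q_i(1-q_i)\bigr)\le\exp\Bigl(-\sum_iq_i\Bigr)=o(n^{-2}).
\]
A union bound over the pairs finishes the proof.
\end{proof}

\begin{claim}\label{rest}
Almost surely, every stable partition of $G_n$ with at least $n/2$ singleton blocks is discrete.
\end{claim}

\begin{proof}
Suppose such a partition is not discrete. Let $W$ be the union of its non-singleton blocks and let $w=|W|$, so $2\le w\le n/2$. A block of size $b\ge2$ contains at least $b/3$ disjoint pairs. So we can list $W$ as $x_1,\dots,x_w$, with $x_{2i-1}$ and $x_{2i}$ in the same block for all $i\le\lceil w/3\rceil$. For $y\notin W$ the set $\{y\}$ is a block, so stability gives
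\[
R(y,x_{2i-1})\leftrightarrow R(y,x_{2i})\qquad\text{for all }y\notin W\text{ and }i\le\lceil w/3\rceil .
\]
For a fixed list these are at least $nw/6$ independent events, each of probability $1-2p(1-p)\le e^{-p}$. Hence the probability that such a list exists is at most $\sum_{w\ge2}(ne^{-np/6})^w=o(1)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{discrete}]
Assume the conclusions of \ref{cells} and \ref{rest}, and take a stable partition having $\{1\},\dots,\{d\}$ among its blocks. The unions of blocks are closed under Boolean operations, and by stability under $N$. So, by induction on $t$, all the sets $S_{t,i}$, $V_t$ and $C_{t,I}$ are unions of blocks. By \ref{cells}, each of the at least $n/2$ nodes of $V_T$ is then a block by itself. By \ref{rest}, the partition is discrete.
\end{proof}

This completes the proof of Conclusion \ref{main}.

\begin{remark}
The interpretation of arithmetic obtained in \cite[Claim 3.5]{Sh17} for the two-relation model also follows, and now holds for graphs. Consider the tuples $(\bar a,b)$ for which $\varphi(x,y,\bar a)$ is a linear order, and identify $(\bar a,b)$ with $(\bar a',b')$ when $b$ and $b'$ have the same position in their orders. This is the least relation which matches first elements and is closed under taking successors on both sides, so it is LFP definable. So are the order, sum and product of positions, by their usual recursions. Almost surely the result is $\mathbb N$ restricted to $\{0,\dots,n-1\}$.
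\end{remark}

\end{document}
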